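\documentclass[11pt,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{A Short Proof of the Rate-Distortion-Perception Theorem with Algorithmic Realism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamdi, Wagner, and G\"und\"uz showed that deterministic codes achieve the rate-distortion-perception function when realism is judged by all lower semi-computable critics, acting on batches of sub-exponential size. We give a short and self-contained proof of this theorem. The code copies a few source symbols and uses them to look up a permutation of the other symbols, which are then compressed by a type-preserving quantizer. On average over the lookup table, a batch of reconstructions has exactly the distribution of the source batch unless two prefixes coincide. The proof needs no soft covering lemma, no exponential concentration inequality, and no derandomization of a stochastic encoder.
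\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{ealism} constraints in lossy compression ask that reconstructions resemble samples of the source, in addition to being close to the samples they describe. For a memoryless source with distribution $p_X$ and a distortion measure $d,$ the natural benchmark is the rate-distortion-perception (RDP) function \cite{LiKlejsaKleijn,BlauMichaeli}
\begin{equation}\label{eq:rdp}
R^{(1)}(\Delta):=\min\big\{I_p(X;Y)\ :\ p_{Y|X}\text{ such that } p_Y\equiv p_X,\ \E_p[d(X,Y)]\le\Delta\big\}.
\end{equation}
If the whole reconstruction sequence must have the source distribution, this rate is achievable with unlimited common randomness \cite{SaldiQuantization}, but in general not without common randomness \cite{SaldiLimited,Wagner}. See \cite{ChenKhisti} for an overview.

Building on a proposal of Theis \cite{Theis}, Hamdi, Wagner, and G\"und\"uz \cite{HWG} studied a different constraint, called \emph{algorithmic realism}. A critic sees a batch of $B_n$ reconstructions of length $n$ and scores how atypical it is. The expected score of each lower semi-computable critic must stay bounded as $n$ grows. The main theorem of that paper \cite[Theorem~10]{HWG} states that, if $B_n$ is sub-exponential, the optimal rate is $R^{(1)}(\Delta)$ and deterministic codes attain it. The result is surveyed in \cite{HamdiGunduz}, and the proof in \cite{HWG} is the only one known to us.

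That proof starts from a one-shot coding theorem, derived from the soft covering lemma \cite{Cuff} and applied to a critic built from a universal semi-measure. The resulting encoder is stochastic, and it is made deterministic by adapting the proof of \cite[Proposition~4]{HWGprivate}. Both stages approximate one distribution by another. Their errors are multiplied by the batch size, so each must be shown to decay exponentially.

We replace these approximations by an exact symmetry. Consider a quantizer whose output is always a rearrangement of its input. If we permute the coordinates uniformly at random before quantizing, and undo the permutation afterwards, the output has exactly the source distribution. To obtain a deterministic code, we store a table of permutations and let the first $O(\log(nB_n))$ source symbols select the entry. Batch members with distinct prefixes then use independently drawn permutations. Every table has the same rate and distortion, so we are free to choose the table for realism alone. The only limit theorem involved is the weak law of large numbers.

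The ingredients have precedents. The use of a birthday bound for the batch, and the reduction to a single mixture of critics, come from \cite{HWG}; such mixtures are classical \cite{LiVitanyi}. Saldi, Linder, and Y\"uksel \cite{SaldiQuantization} obtain an exactly i.i.d.\ output from random codewords in a type class and an optimal coupling. Lemmas \ref{lem:quantizer} and \ref{lem:permutation} below give an elementary version of their achievability result for our setting. Chen \emph{et al.} \cite{ChenEtAl} combine cyclic symmetry with the randomness of the source itself to meet per-symbol realism constraints with deterministic codes. Randomizing a code by permutations, and announcing the selected code in a short prefix, go back to Ahlswede \cite{Ahlswede78,Ahlswede86}. Our contribution is the prefix-indexed table, which combines these ideas so that the distribution of an entire batch is controlled exactly.

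Section \ref{sec:background} recalls the notion of a critic and Section \ref{sec:model} the coding problem. Section \ref{sec:results} states the theorem and describes the code. The appendices contain the complete proof.

\section{Background}\label{sec:background}

\subsection{Notation}

The alphabet $\X$ is finite, with $|\X|\ge2,$ and $p_X$ is a computable distribution on $\X$ with $p_X(x)>0$ for all $x.$ Logarithms are binary, $[a]:=\{1,\dots,\lfloor a\rfloor\},$ and $\equiv$ means equality in distribution. We set $\|p-q\|_{TV}:=\frac12\sum_x|p(x)-q(x)|$ and $\min\emptyset=\inf\emptyset=\infty.$ The distortion measure $d:\X\times\X\to[0,\infty)$ has maximum $d_{\max},$ and it is extended to words of equal length by averaging over the coordinates. Two constants of the source will be used:
\[
\rho:=\sum_{x\in\X}p_X(x)^2<1,\qquad \lambda:=\max_{x\in\X}\log\frac1{p_X(x)}.
\]

The \emph{type} $\tau_v$ of a word $v\in\X^m$ is its empirical distribution. There are at most $(m+1)^{|\X|}$ types of length $m.$ A map $f:\X^m\to\X^m$ is \emph{type-preserving} if $\tau_{f(v)}=\tau_v$ for every $v.$ For a permutation $\sigma$ of the coordinates, $\sigma v$ is the permuted word.

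\subsection{Critics}

\begin{definition}[\cite{HWG}]
A \emph{critic} is a function $\delta:\bigcup_{N\ge1}\X^N\to\mathbb{R}$ such that
\[
\sum_{y\in\X^N}p_X^{\otimes N}(y)\,2^{\delta(y)}\le1\qquad\text{for every }N\ge1.
\]
\end{definition}

A critic is \emph{lower semi-computable} if some algorithm, given $y,$ lists a non-decreasing sequence of rationals converging to $\delta(y).$ We need two immediate facts about this class. It is countable, because there are countably many algorithms. It also contains every critic that can be computed to arbitrary precision.

\section{Model for the rate-distortion-perception trade-off}\label{sec:model}

The following definitions are those of \cite{HWG}.

\begin{definition}
In an $(n,R,R_c)$ \emph{code}, the source is $X_{1:n}\sim p_X^{\otimes n},$ and the common randomness $J$ is uniform on $[2^{nR_c}]$ and independent of $X_{1:n}.$ The encoder maps $(X_{1:n},J)$ to a message $M\in[2^{nR}],$ and the decoder maps $(M,J)$ to a reconstruction $Y_{1:n}\in\X^n.$ Both may use private randomness. The code is \emph{fully deterministic} if $R_c=0$ and neither does.
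\end{definition}

Given a batch size $B_n,$ the code is run $B_n$ times independently. We write $\mathbf X$ and $\mathbf Y$ for the concatenations of the source blocks and of the reconstructions. Both are words of length $nB_n,$ and $\E[d(\mathbf X,\mathbf Y)]=\E[d(X_{1:n},Y_{1:n})].$

\begin{definition}
The tuple $(R,R_c,\{B_n\}_{n\ge1},\Delta)$ is \emph{achievable with algorithmic realism} if, for each $\varepsilon>0,$ there is a sequence of $(n,R+\varepsilon,R_c)$ codes such that
\begin{align}
\limsup_{n\to\infty}\E[d(\mathbf X,\mathbf Y)]&\le\Delta+\varepsilon,\label{eq:distortion}\\
\sup_{n\ge1}\E[\delta(\mathbf Y)]&<\infty\quad\text{for every lower semi-computable critic }\delta.\label{eq:realism}
\end{align}
\end{definition}

Let $R(\Delta)$ be the infimum of the rates $R$ that are achievable in this sense for some $R_c\ge0.$ Let $R_*(\Delta)$ be the same infimum restricted to fully deterministic codes, so that $R(\Delta)\le R_*(\Delta).$

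\section{Results}\label{sec:results}

\subsection{Low batch size regime}

\begin{theorem}\label{thm:main}
Let $\{B_n\}_{n\ge1}$ be any sequence of positive integers with $\log(B_n)/n\to0.$ Then, for every $\Delta\ge0,$
\[
R(\Delta)=R_*(\Delta)=R^{(1)}(\Delta).
\]
\end{theorem}

This is \cite[Theorem~10]{HWG}, where it is also assumed that $\Delta>0$ and $R^{(1)}(\Delta)<H_p(X).$ Our proof uses neither assumption. Appendix \ref{app:achievability} shows that $R_*(\Delta)\le R^{(1)}(\Delta),$ and Appendix \ref{app:converse} shows that $R(\Delta)\ge R^{(1)}(\Delta).$

\subsection{The coding scheme}

Write $n=k+m,$ and split each source block into a prefix $u\in\X^k$ and a suffix $v\in\X^m.$ The code is specified by a type-preserving quantizer $f:\X^m\to\X^m$ and a table $\{\sigma_u\}_{u\in\X^k}$ of permutations of $m$ coordinates. It acts as follows:
\begin{equation}\label{eq:code}
(u,v)\ \xrightarrow{\ \text{encoder}\ }\ \big(u,\ f(\sigma_uv)\big)\ \xrightarrow{\ \text{decoder}\ }\ \big(u,\ \sigma_u^{-1}f(\sigma_uv)\big).
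\end{equation}
For each fixed table, this code is fully deterministic. The quantizer determines its rate and distortion, and the table provides its realism.

\section{Conclusion}

The low batch size theorem of \cite{HWG} follows from ordinary random coding, permutation symmetry, and a birthday bound. The proof also shows where the batch size matters. The prefix must be long enough to tell the members of a batch apart, which takes $O(\log(nB_n))$ symbols. This is a vanishing fraction of the block precisely when $B_n$ is sub-exponential. We have not treated the one-shot and large batch size theorems of \cite{HWG}.

\appendices

\section{Achievability of Theorem \ref{thm:main}}\label{app:achievability}

We may assume that $R^{(1)}(\Delta)<\infty.$ Fix a minimizer $p_{Y|X}$ in \eqref{eq:rdp}, and put $I:=I_p(X;Y)=R^{(1)}(\Delta).$ Throughout, $V\sim p_X^{\otimes m}.$

\subsection{A type-preserving quantizer}

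The first lemma is Shannon's random coding argument \cite[Chapter~10]{CoverThomas}, followed by a correction of the type.

\begin{lemma}\label{lem:quantizer}
For every $\varepsilon>0$ and all large $m,$ there is a type-preserving map $f:\X^m\to\X^m$ that takes at most $2^{m(I+\varepsilon)}$ values and satisfies $\E[d(V,f(V))]\le\Delta+\varepsilon.$
\end{lemma}

\begin{IEEEproof}
Let $\eta:=\varepsilon/(3+2d_{\max}).$ Say that $w$ \emph{covers} $v$ if
\[
d(v,w)\le\Delta+\eta,\qquad \|\tau_v-\tau_w\|_{TV}\le\eta,\qquad p_{Y|X}^{\otimes m}(w|v)\le2^{m(I+\eta)}p_X^{\otimes m}(w).
\]
Let $a(v)$ be the probability that a word drawn from $p_{Y|X}^{\otimes m}(\cdot|v)$ covers $v.$ Since $p_Y\equiv p_X,$ the weak law of large numbers gives $\E[a(V)]\to1.$ By the third condition, a word drawn from $p_X^{\otimes m}$ covers $v$ with probability at least $a(v)2^{-m(I+\eta)}.$ Hence $L:=\lceil2^{m(I+2\eta)}\rceil$ words drawn independently from $p_X^{\otimes m}$ all fail to cover $V$ with probability at most
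\[
\E\big[\exp(-a(V)2^{m\eta})\big]\le\Pr\big(a(V)<\tfrac12\big)+\exp(-2^{m\eta-1})\longrightarrow0.
\]
For large $m,$ we can therefore fix $L$ codewords that leave $V$ uncovered with probability at most $\eta.$ Let $g(v)$ be a codeword covering $v,$ or the first codeword if there is none.

For each word $w$ and each type $\tau$ of length $m,$ fix a word $w[\tau]$ of type $\tau$ that differs from $w$ in $m\|\tau_w-\tau\|_{TV}$ positions. It is obtained by overwriting surplus letters with missing ones. The map $f(v):=g(v)[\tau_v]$ is type-preserving. It takes at most $L(m+1)^{|\X|}\le2^{m(I+\varepsilon)}$ values for large $m.$ If $v$ is covered, then $d(v,f(v))\le\Delta+\eta+\eta d_{\max}.$ Thus $\E[d(V,f(V))]\le\Delta+\eta+2\eta d_{\max}\le\Delta+\varepsilon.$
\end{IEEEproof}

\subsection{Exact realism from a random permutation}

\begin{lemma}\label{lem:permutation}
If $f:\X^m\to\X^m$ is type-preserving and $\Sigma$ is a uniform permutation independent of $V,$ then $\Sigma^{-1}f(\Sigma V)\equiv V.$
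\end{lemma}

\begin{IEEEproof}
The word $W:=\Sigma V$ has distribution $p_X^{\otimes m}$ given any value of $\Sigma,$ so it is independent of $\Sigma.$ Given $W=w,$ both $V=\Sigma^{-1}w$ and $\Sigma^{-1}f(\Sigma V)=\Sigma^{-1}f(w)$ are therefore uniform on the set of words of type $\tau_w.$
\end{IEEEproof}

\subsection{Performance of the code}

Fix $\varepsilon>0,$ and set
\[
N:=nB_n,\qquad k:=\Big\lceil\frac{3\log N}{\log(1/\rho)}\Big\rceil,\qquad m:=n-k.
\]
The hypothesis on $B_n$ gives $k=o(n).$ For large $n,$ we use the code \eqref{eq:code}, with $f$ given by Lemma \ref{lem:quantizer} for $\varepsilon/2.$ For the finitely many remaining $n,$ we use a constant code, which affects neither \eqref{eq:distortion} nor \eqref{eq:realism}.

\subsubsection{Rate and distortion}
For large $n,$ the message takes at most $|\X|^k2^{m(I+\varepsilon/2)}\le2^{n(I+\varepsilon)}$ values. For every fixed permutation $\sigma,$ we have
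\[
d\big(V,\sigma^{-1}f(\sigma V)\big)=d\big(\sigma V,f(\sigma V)\big)\equiv d\big(V,f(V)\big).
\]
Since the suffix is independent of the prefix, every table gives expected distortion at most $(k/n)d_{\max}+\Delta+\varepsilon/2.$ This proves \eqref{eq:distortion}.

\subsubsection{Realism}
List the lower semi-computable critics as $\delta_1,\delta_2,\dots,$ and define
\[
T(y):=1+\sum_{j\ge1}2^{-j}\,2^{\delta_j(y)},\qquad y\in\X^N.
\]
By the definition of a critic, $\E[T(\mathbf X)]\le2.$ Jensen's inequality and the bound $p_X^{\otimes N}(y)\ge2^{-N\lambda}$ then give, respectively,
\begin{equation}\label{eq:T}
\E[\log T(\mathbf X)]\le1\qquad\text{and}\qquad 0\le\log T(y)\le1+N\lambda\quad\text{for all }y\in\X^N.
\end{equation}

Draw the entries of the table uniformly, independently of one another and of $\mathbf X.$ Let $\mathcal D$ be the event that the $B_n$ prefixes in the batch are pairwise distinct. Two given prefixes agree with probability $\rho^k\le N^{-3},$ so
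\[
\Pr(\mathcal D^c)\le B_n^2N^{-3}\le1/N.
\]

Condition on any pairwise distinct values of the prefixes. The $B_n$ suffixes and the $B_n$ table entries applied to them are then mutually independent. By Lemma \ref{lem:permutation}, the reconstructed suffixes are i.i.d.\ with distribution $p_X^{\otimes m},$ as are the source suffixes. The prefixes are copied, so \emph{$\mathbf Y$ and $\mathbf X$ have the same conditional distribution given $\mathcal D.$} Using \eqref{eq:T}, we obtain
\[
\E[\log T(\mathbf Y)]\le\E\big[\mathbf 1_{\mathcal D}\log T(\mathbf X)\big]+\Pr(\mathcal D^c)(1+N\lambda)\le2+\lambda.
\]
The left side is an average over tables, so some fixed table satisfies the same bound. Since $\delta_j\le j+\log T,$ the resulting fully deterministic code satisfies
\[
\E[\delta_j(\mathbf Y)]\le j+2+\lambda\qquad\text{for every }j\ge1.
\]
This bound does not depend on $n,$ which proves \eqref{eq:realism}. Hence $R_*(\Delta)\le R^{(1)}(\Delta).$ \hfill\IEEEQED

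\section{Converse of Theorem \ref{thm:main}}\label{app:converse}

As in \cite{HWG}, we use a frequency test and the standard rate-distortion converse. One critic suffices.

\subsection{A frequency critic}

For $N\ge1,$ put $c_N:=\sqrt{N/|\X|},$ and define
\begin{equation}\label{eq:critic}
\delta(y):=\|\tau_y-p_X\|_{TV}\,\log(1+c_N)-1,\qquad y\in\X^N.
\end{equation}
This function is computable because $p_X$ is. If $Z\sim p_X^{\otimes N},$ then $\tau_Z(x)$ has mean $p_X(x)$ and variance at most $p_X(x)/N.$ The Cauchy--Schwarz inequality gives
\[
\E\|\tau_Z-p_X\|_{TV}\le\sum_{x\in\X}\sqrt{p_X(x)/N}\le1/c_N.
\]
By convexity, $(1+c_N)^s\le1+c_Ns$ for $s\in[0,1].$ Hence
\[
\E[2^{\delta(Z)}]\le\tfrac12\big(1+c_N\,\E\|\tau_Z-p_X\|_{TV}\big)\le1,
\]
and $\delta$ is a computable critic.

\subsection{Converse proof}

Suppose that $(R,R_c,\{B_n\}_{n\ge1},\Delta)$ is achievable. Fix $\varepsilon>0$ and a corresponding sequence of codes. Let $Q^{(n)}$ be the average over $t\in[n]$ of the distributions of $(X_t,Y_t).$ Its first marginal is $p_X,$ its second marginal is $\E[\tau_{\mathbf Y}],$ and $\E_{Q^{(n)}}[d(X,Y)]=\E[d(\mathbf X,\mathbf Y)].$

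Let $C<\infty$ be the supremum in \eqref{eq:realism} for the critic \eqref{eq:critic}. Then
\[
\|Q^{(n)}_Y-p_X\|_{TV}\le\E\|\tau_{\mathbf Y}-p_X\|_{TV}\le\frac{C+1}{\log(1+c_{nB_n})}\longrightarrow0.
\]
Moreover,
\begin{align*}
n(R+\varepsilon)&\ge I(X_{1:n};M|J)=I(X_{1:n};M,J)\ge I(X_{1:n};Y_{1:n})\\
&\ge\sum_{t=1}^nI(X_t;Y_t)\ge nI_{Q^{(n)}}(X;Y).
\end{align*}
These steps use, in order, the size of the message set, the independence of $J$ and $X_{1:n},$ data processing, the independence of the source symbols, and the convexity of mutual information in the channel.

Taking $n$ large, we find for each $\varepsilon>0$ a distribution $Q$ on $\X^2$ with
\[
Q_X\equiv p_X,\qquad\|Q_Y-p_X\|_{TV}\le\varepsilon,\qquad\E_Q[d(X,Y)]\le\Delta+2\varepsilon,\qquad I_Q(X;Y)\le R+\varepsilon.
\]
The distributions on $\X^2$ form a compact set, on which all these quantities are continuous. Any limit point as $\varepsilon\to0$ is therefore feasible in \eqref{eq:rdp} and has mutual information at most $R.$ Hence $R\ge R^{(1)}(\Delta),$ and so $R(\Delta)\ge R^{(1)}(\Delta).$ \hfill\IEEEQED

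\end{document}
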